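# Interface Energy in the Edwards–Anderson model with many spins per site

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cost of an overlap interface diverges in a three-dimensional spin glass with nearest-neighbour interactions. The model has $n$ Ising spins per site and independent centred Gaussian couplings, and for $n=1$ it is the Edwards–Anderson model. Let $D\ge3$ and let $n$ be large and fixed. Forcing the overlap of two replicas to be $+1$ and $-1$ on two planes of area $L^{D-1}$ at distance $M$ then costs at least $cL^{D-1}/M$ in ground state energy. A corresponding bound holds for the free energy at low positive temperature. The cost grows faster than the mean field law $L^{D-1}M^{-3/2}$, which is therefore not valid for all short-range spin glasses. The proof does not cover $n=1$.

## Introduction

Simulations leave little doubt that the Edwards–Anderson (EA) model orders at positive temperature in dimension $D=3$. The lower critical dimension $D_c$ is usually located by asking where the cost of an interface stops growing with the size of the system. With the stiffness exponent, Bray and Moore [1] obtained $2<D_c<3$, and Boettcher [2] later estimated $D_c=2.5$.

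Franz, Parisi and Virasoro [3] considered an interface in the overlap of two replicas. Their mean field calculation also gives $D_c=5/2$. Contucci, Giardinà, Giberti, Parisi and Vernia [4] tested it in three dimensions and found compatible data, with strong finite size effects. Maiorano and Parisi [5] observed the predicted growth $L^{D-5/2}$ on larger lattices in $D=3,4$. Bernaschi et al. [6] measured a correlation length exponent $1.35(3)$ in long prisms, against a predicted $4/3$.

This evidence is numerical or of mean field type. The closest rigorous results assume the existence of incongruent states [7], treat a hierarchical lattice [8], or take the limit $D\to\infty$ [9]. We know of no published proof that the cost of an overlap interface diverges in a finite-range spin glass with independent symmetric couplings in a fixed dimension.

Here we give such a proof for every $D\ge3$, in the EA model with many spins per site. In three dimensions the cost is at least of order $L$. The number of spins per site stays fixed as $L\to\infty$, so no mean field limit is taken.

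The proof borrows three ideas. The disorder conditioned on one replica is log-concave, a fact used recently in [9, 10]. Normalized exponential moments of concave Gaussian functionals are concave in the exponent [11]. Contours can be controlled by coarse graining, as in the random field Ising model [12].

## Theoretical prediction

Let $D\ge3$, let $M=2^k$, and let $L$ be a multiple of $2M$. The lattice is the torus $\Lambda=\mathbb Z_L^{D-1}\times\mathbb Z_{2M}$, and we call its last coordinate the height. The plane $\Pi_z$ at height $z$ has $N=L^{D-1}$ sites. There are $V=2MN$ sites and $DV$ bonds.

Each site carries $\sigma_x\in\{-1,1\}^n$. The Hamiltonian is
$$
H(\sigma)=-\sum_{e=(x,y)}J_e(\sigma_x,\sigma_y),\qquad J_e(a,a')=J_e(-a,-a'),
$$
where, apart from this symmetry, the couplings are independent standard Gaussians. Equivalently, every even product of the $2n$ spins on a bond has its own centred Gaussian coupling. For $n=1$ this is the Gaussian EA model, up to an additive constant. For general $n$ it is the short-range random energy model of [13], with spin flip symmetry imposed.

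We write $Z$ and $\pi_J$ for the partition function and Gibbs measure at temperature $T=1/\beta$, and $Av$ for the disorder average. Two configurations *share* a bond if they use the same coupling on it. This means that they are equal at both ends or opposite at both ends.

The overlap of $\sigma$ and $\tau$ at $x$ is $+1$ if $\tau_x=\sigma_x$, is $-1$ if $\tau_x=-\sigma_x$, and is $0$ otherwise. Let $q(z)$ be its average over $\Pi_z$. At zero temperature, the interface energy of [4] is
$$
\Delta E=E_{+-}-E_{++},\qquad E_{+\pm}=\min\{H(\sigma)+H(\tau):\ q(0)=1,\ q(M)=\pm1\}.
$$
Here $E_{++}$ is twice the ground state energy, so $\Delta E\ge0$.

At positive temperature we let the two overlaps vary in a window:
$$
\Delta F=-T\,Av\log\frac{Z_{+-}}{Z_{++}},\qquad Z_{+\pm}=\sum_{q(0)\ge0.9,\ \pm q(M)\ge0.9}e^{-\beta(H(\sigma)+H(\tau))}.
$$
We also consider exact constraints with the first replica frozen in equilibrium. If $Z(\alpha,\alpha')$ is the partition function with spins $\alpha$ on $\Pi_0$ and $\alpha'$ on $\Pi_M$, put
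$$
\Delta F_{\rm fr}=T\,Av\sum_{\alpha,\alpha'}\frac{Z(\alpha,\alpha')}{Z}\log\frac{Z(\alpha,\alpha')}{Z(\alpha,-\alpha')}.
$$

The scaling form of [3, 4] is $\Delta E,\Delta F\sim L^{D-1}M^{-\omega}$, with $D_c=\omega+1$ and $\omega=3/2$.

For large $n$ a heuristic argument suggests a different exponent. As in the mosaic picture of glasses [14], two equilibrium configurations should locally either coincide up to sign or be unrelated, with a surface tension between the two situations. To cancel this tension, the energy in a slab of volume $NM$ must deviate by an amount of order $N$. Such a Gaussian fluctuation costs $N^2/(NM)=N/M$. We shall prove that this is a lower bound.

## Analytical implementation

Put $\kappa=n\log2$ and $U=-H$. Throughout we assume
$$
n\ge n_0,\qquad M\ge M_0,\qquad \beta_0\sqrt\kappa\le\beta<\infty, \tag{1}
$$
where $n_0,M_0,\beta_0$ are large enough and depend only on $D$. Positive constants $c,C$ also depend only on $D$ and may change from line to line.

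Let $\gamma$ denote standard Gaussian measure. We use four standard facts [15].

- **Prékopa's theorem.** Integrating out some variables of a log-concave function leaves a log-concave function.
- **Gaussian concentration.** If $\varphi$ is $\ell$-Lipschitz and centred, then $\int e^{\lambda\varphi}d\gamma\le e^{\lambda^2\ell^2/2}$.
- **Harris's inequality.** Under a product measure, an increasing function and a decreasing function have nonpositive covariance.
- **The Boué–Dupuis formula.** For Lipschitz $\varphi$ and a Brownian motion $w$, with the supremum over adapted square integrable drifts,
$$
\log\int e^\varphi d\gamma=\sup_v\mathbb E\Big[\varphi\Big(w_1+\int_0^1v\Big)-\frac12\int_0^1|v|^2\Big].
$$

A union bound over configurations gives
$$
\mathbb P\big(\max U>2\sqrt{D\kappa}\,V\big)\le e^{-\kappa V}. \tag{2}
$$

### The disorder seen from one replica

Draw $J$ from $\gamma$ and then $\sigma$ from $\pi_J$. Probabilities $\mathbb P$, expectations $\mathbb E$, entropies $S$ and mutual informations $I$ refer to this joint law.

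Define $J^\sigma_e(a,a')=J_e(\sigma_xa,\sigma_ya')$, with products taken componentwise. This gauge transformation preserves $\gamma$ and carries $\sigma$ to the all-plus configuration $\mathbf1$. Hence $\sigma$ is uniform, and $J^\sigma$ is independent of $\sigma$ with law
$$
\nu=f\gamma,\qquad f(J)=e^{\kappa V}\pi_J(\mathbf1).
$$
Gauge invariant functions of $J$ have the same law under $\nu$ and $\gamma$.

Write $X_e=J_e(\mathbf1,\mathbf1)$ and $X(A)=\sum_{e\in A}X_e$. The density $f$ is log-concave, because $\log Z$ is convex. It is decreasing in every coupling other than the $X_e$.

For a set $A$ of bonds, let $f_A$ be the Gaussian average of $f$ over the couplings outside $A$, and put
$$
\mathcal I(A)=\mathbb E_\nu\log f_A=I(\sigma;J_A).
$$
The couplings on different bonds are independent, so the increment $\mathcal I(A\cup\{e\})-\mathcal I(A)$ increases with $A$. It is at most $2\kappa$. Indeed, given the spins at the ends of $e$ and all other couplings, the remaining spins are independent of $J_e$.

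For a set $W$ of sites we use the following notation:

- $b(W)$ is the set of bonds inside $W$, and $J_W$ denotes their couplings;
- $\partial W$ is the set of bonds leaving $W$, and $W'$ is the set of their endpoints in $W$;
- $\pi_W$ and $Z_W$ are the Gibbs measure and partition function of $W$ with the bonds $b(W)$ only;
- $\Phi_W=T\log Z_W$ and $\Phi=\Phi_\Lambda$.

The conditional law of $\sigma_W$ given $J_W$ is
$$
p(\sigma_W|J_W)=e^{-\kappa|W|}f_{b(W)}(J^\sigma).
$$
Its entropy is therefore
$$
S(W):=S(\sigma_W|J_W)=\kappa|W|-\mathcal I(b(W)). \tag{3}
$$
By the Markov property, the law of $\sigma_{W\setminus W'}$ given $J$ and all other spins depends only on $J_W$ and $\sigma_{W'}$.

### The gain from a free boundary

A region cut out of the torus can improve on the configuration it inherits. The improvement is measured by
$$
g(W)=Av\,\Phi_W-\mathbb E_\nu X(b(W))-TS(W)=T\,Av\,\mathrm{KL}\big(p(\cdot|J_W)\,\|\,\pi_W\big),
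$$
where KL is relative entropy. The first lemma shows that it is proportional to the boundary, for any shape.

**Lemma 1.** *If every site of $W$ has a neighbour in $W$, then $g(W)\ge c_1\sqrt\kappa\,|\partial W|$, where $c_1=1/(2560D^2)$.*

*Proof.* Put $m=|\partial W|$.

*Step 1: information per bond.* Add the bonds in a uniformly random order, and let $h_e$ be the mean increment of $\mathcal I$ when $e$ is added. Since increments increase with the set,
$$
\mathcal I(A)\le\sum_{e\in A}h_e,\qquad h_e\ge\mathcal I(\{e\}),
$$
with equality in the first relation for the set of all bonds.

By translation invariance, $h_e=h_i$ and $\mathbb E_\nu X_e=u_i$ depend only on the direction $i$ of $e$. With $s=S(\sigma|J)/V$ we have $\sum_ih_i=\kappa-s$. A law with mean $u$ has relative entropy at least $u^2/2$ with respect to a standard Gaussian. So $h_i\ge u_i^2/2$ and $\sum_iu_i^2\le2\kappa$.

Now choose spins greedily in lexicographic order, each maximizing its interaction with the earlier neighbours. A fraction at least $1-D/M$ of the sites have exactly $D$ earlier neighbours. Each of these contributes the maximum of $2^n$ independent Gaussians of variance $D$, and the other sites contribute a nonnegative mean. The Gibbs mean of $U$ is at least $\max U-T\kappa V$. Under (1) it follows that
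$$
\sum_iu_i\ge\Big(1-\frac1{8D}\Big)\sqrt{2D\kappa}.
$$
With $\bar u=\sqrt{2\kappa/D}$, the two bounds give $\sum_i(u_i-\bar u)^2\le\bar u^2/4$. Hence $u_i\ge\bar u/2$ and $h_i\ge\kappa/(4D)$.

*Step 2: the boundary spins have large entropy.* If $m_i$ bonds of $\partial W$ have direction $i$, then $b(W)$ has $|W|-m_i/2$ bonds in that direction. By (3),
$$
S(W)\ge s|W|+\frac{\kappa m}{8D}.
$$
The set function $R\mapsto S(\sigma_R|\sigma_{R^c},J)$ also has increasing increments. The same random order argument bounds it by $s|R|$. Taking $R=W\setminus W'$ and using the Markov property, we obtain
$$
S(\sigma_{W'}|J_W)\ge\frac{\kappa m}{8D}. \tag{4}
$$

*Step 3: large entropy requires large $g$.* For each site of $W'$ choose a bond of $b(W)$ containing it. Call the resulting set $F$, so that $|F|\le m$. Let $Y$ be the spins of $\sigma$ at the endpoints of $F$. Form $J'$ from $J_W$ by adding $t>0$ to the coupling used by $\sigma$ on each bond of $F$.

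Given $Y$, this is a deterministic shift. It raises the relative entropy of the conditional law with respect to $\gamma$ by an amount whose mean is at most $m(t\sqrt{2\kappa}+t^2/2)$. The mean relative entropy before the shift equals $I(Y;J_W)$, and after the shift it is at least $I(Y;J')$. Therefore
$$
S(Y|J_W)\le S(Y|J')+m\big(t\sqrt{2\kappa}+t^2/2\big).
$$

Draw $\hat\sigma$ from the Gibbs measure of $W$ with couplings $J'$. Let $d$ be the number of bonds of $F$ that it does not share with $\sigma$. This measure is proportional to $\pi_We^{-\beta td}$. Nonnegativity of its relative entropy with respect to $\pi_W$ gives
$$
\beta t\,\mathbb Ed\le-\mathbb E\log\pi_W(Y)\le2\kappa m+\beta g(W).
$$
In the last step we used $S(Y|J_W)\le2\kappa m$ and the fact that taking marginals reduces relative entropy.

To recover $Y$ from $\hat\sigma$, label each bond of $F$ as equal, opposite or unshared, and give the spins on the unshared bonds. Thus
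$$
S(Y|J')\le S(Y|\hat\sigma)\le m\log3+2\kappa\,\mathbb Ed.
$$
Since $Y$ includes $\sigma_{W'}$, these bounds and (4) give
$$
\frac{\kappa m}{8D}\le m\log3+\frac{4\kappa^2Tm}{t}+m\Big(t\sqrt{2\kappa}+\frac{t^2}2\Big)+\frac{2\kappa}{t}g(W).
$$
Take $t=\sqrt\kappa/(64D)$. Under (1), each of the first three terms on the right is at most $\kappa m/(40D)$. Hence $g(W)\ge tm/(40D)$. ∎

### Fluctuations

**Lemma 2.** *Let $A_0\subset A$ and $\iota=\log(f_A/f_{A_0})$. For $|\lambda|\le1/2$,*
$$
\log\mathbb E_\nu e^{\lambda(\iota-\mathbb E_\nu\iota)}\le4\lambda^2\kappa\,|A\setminus A_0|.
$$

*Proof.* Let $\|f_A\|_y$ be the Gaussian $L^y$ norm in the couplings of $A\setminus A_0$, so that $\|f_A\|_1=f_{A_0}$. The function $\log f_A$ is concave and Lipschitz. By the Boué–Dupuis formula,
$$
\log\|f_A\|_y=\sup_v\mathbb E\Big[\log f_A\Big(J_{A_0},\,w_1+\int_0^1v\Big)-\frac1{2y}\int_0^1|v|^2\Big].
$$
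The expression in brackets is jointly concave in $(v,y,J_{A_0})$ for $y>0$. The supremum is therefore concave in $(y,J_{A_0})$; this is the argument of [11]. By Prékopa's theorem,
$$
\Gamma(y)=\log\int\|f_A\|_y\,d\gamma
$$
is concave. We have $\Gamma(1)=0$ and $\Gamma'(1)=\bar\iota:=\mathbb E_\nu\iota$, so $\Gamma(y)\le(y-1)\bar\iota$.

For $0<\lambda\le1/2$, Hölder's inequality gives
$$
\mathbb E_\nu e^{\lambda\iota}=\int\|f_A\|_1^{-\lambda}\|f_A\|_{1+\lambda}^{1+\lambda}\,d\gamma\le\int\|f_A\|_{1/(1-\lambda)}\,d\gamma\le e^{\lambda\bar\iota/(1-\lambda)},
$$
$$
\mathbb E_\nu e^{-\lambda\iota}=\int\|f_A\|_1^{\lambda}\|f_A\|_{1-\lambda}^{1-\lambda}\,d\gamma\le e^{(1-\lambda)\Gamma(1-\lambda)}\le e^{-\lambda(1-\lambda)\bar\iota}.
$$
After centring, both exponents are at most $2\lambda^2\bar\iota$. Finally, $\bar\iota=\mathcal I(A)-\mathcal I(A_0)\le2\kappa|A\setminus A_0|$. ∎

For a set $B$ of sites, put $\bar b(B)=b(B)\cup\partial B$ and define
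$$
\xi(B)=Av(\Phi\,|\,J_B)-Av\,\Phi,\qquad \chi(B)=X(\bar b(B))-\mathbb E_\nu X(\bar b(B)),
$$
$$
\ell(B)=\log f_{b(B)}-\mathcal I(b(B)),\qquad \zeta(B)=\xi(B)-\chi(B)+T\ell(B).
$$
Then $\zeta(\emptyset)=0$. We claim that for all $B,\tilde B$ and all $|\lambda|\le\sqrt\kappa$,
$$
\log\mathbb E_\nu e^{\lambda(\zeta(B)-\zeta(\tilde B))}\le C\lambda^2|B\triangle\tilde B|. \tag{5}
$$
By Hölder's inequality it suffices to treat the three terms separately. For $\xi$ and $\ell$ we may pass through $B\cap\tilde B$, and so assume $\tilde B\subset B$.

- The increment of $\xi$ is gauge invariant, so we may work under $\gamma$. Given $J_{\tilde B}$, it is centred and has Lipschitz constant at most $|b(B)\setminus b(\tilde B)|^{1/2}$.
- The increment of $\chi$ is linear in $J$. The function $\log\mathbb E_\nu e^{a\cdot J}-|a|^2/2=\log\int f(J+a)\,d\gamma$ is concave in $a$ by Prékopa's theorem. Hence $\log\mathbb E_\nu e^{a\cdot(J-\mathbb E_\nu J)}\le|a|^2/2$.
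- The increment of $T\ell$ is controlled by Lemma 2, since $T\le1/(\beta_0\sqrt\kappa)$.

### Contours

Fix
$$
\delta=\frac1{20(2D+1)},\qquad \varepsilon=\frac{c_1}4.
$$
For $m\ge\delta N$, let $\mathcal B_m$ be the family of sets $B$ with two properties: $|\partial B|=m$, and some walk from the origin of length at most $10m/\delta$ visits an endpoint of every bond of $\partial B$.

**Lemma 3.** *We have $|\mathcal B_m|\le e^{Cm}$. With $\nu$-probability at least $1-e^{-c\kappa N/M}$,*
$$
\zeta(B)\le\varepsilon\sqrt\kappa\,m\qquad\text{for all }m\ge\delta N\text{ and all }B\in\mathcal B_m.
$$

*Proof.* For $0\le j\le k$, partition $\Lambda$ into dyadic cubes of side $2^j$. Let $B_j$ be the union of the cubes that are at least half filled by $B$. Thus $B_0=B$. Put $B_{k+1}=\emptyset$.

Suppose that $B$ has density $\rho$ in a box whose sides are $2^j$ or $2^{j+1}$. Join two independent uniform sites of the box by changing one coordinate at a time. If exactly one of them is in $B$, one of the lines used contains a bond of $\partial B$. It follows that the box contains at least $2\rho(1-\rho)2^{j(D-1)}$ bonds of $\partial B$. This has two consequences.

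First, if $B_j$ and $B_{j+1}$ differ in a cube of side $2^{j+1}$, then $\rho$ and $1-\rho$ are both at least $2^{-D-1}$ in that cube. Hence
$$
|B_j\triangle B_{j+1}|\le C2^jm. \tag{6}
$$
This also holds for $j=k$, because $V\le2^{k+1}m/\delta$.

Second, consider the pairs of neighbouring cubes of side $2^j$ of which exactly one belongs to $B_j$. Each pair contains at least $c2^{j(D-1)}$ bonds of $\partial B$. So there are at most $p=\lceil Cm2^{-j(D-1)}\rceil$ such pairs, and they determine $B_j$ up to complement.

Record one site of the walk in each pair, in the order of visit, and indicate which pair is meant. The successive displacements have total length at most $Cm$. The number of possible $B_j$ is therefore at most
$$
C^p\binom{\lceil Cm\rceil+Dp}{Dp}\le\exp\big(C(j+1)2^{-j(D-1)}m\big)\le\exp\big(C2^{-3j/2}m\big). \tag{7}
$$
Here we used $m2^{-j(D-1)}\ge\delta$, and in the last step $D\ge3$. The case $j=0$ bounds $|\mathcal B_m|$.

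Let $a_j=(2^{-j/4}+2^{(j-k)/4})/13$, so that $\sum_{j\le k}a_j\le1$. Apply (5) and (6) with $\lambda$ a small multiple of $\sqrt\kappa\,a_j2^{-j}$. For a fixed pair $(B_j,B_{j+1})$ we get
$$
\nu\big(\zeta(B_j)-\zeta(B_{j+1})>\varepsilon\sqrt\kappa\,ma_j\big)\le e^{-c\kappa ma_j^22^{-j}}\le e^{-c\kappa m(2^{-3j/2}+1/M)}.
$$
For large $\kappa$, the first term in the exponent absorbs the count (7). Summing over $j$ and $m$ leaves at most $CM(k+1)e^{-c\kappa\delta N/M}$. Since $N/M\ge M$, this is at most $e^{-c\kappa N/M}$ for a smaller $c$. Outside the exceptional event, sum the increments over $j$. ∎

Let $P(\sigma,\tau)$ be the set of sites $x$ such that $\tau=\sigma$ at $x$ and at one or more neighbours of $x$. Let $P_z(\sigma,\tau)\subset\mathbb Z_L^{D-1}$ be its section at height $z$. We call $\tau$ *coherent* with $\sigma$ if, for all heights $z,z'$ and both signs,
$$
|P_z(\sigma,\pm\tau)\triangle P_{z'}(\sigma,\pm\tau)|\le\delta N.
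$$

**Lemma 4.** *Suppose that two sections of $P=P(\mathbf1,\tau)$ differ in more than $\delta N$ points. Then there are $m\ge\delta N$ and $B\in\mathcal B_m$ such that, with $W=B^c$:*

*(i) $\tau_x=\mathbf1$ on $W'$ and $\tau_x\ne\mathbf1$ on $B'$;*

*(ii) every site of $W$ has a neighbour in $W$.*

*Proof.* Let the *frame* consist of the two planes in question, with their internal bonds, and the vertical loop through the origin. It is connected, has at most $3N$ sites, and contains a loop around the torus in each direction.

Call two bonds of $\partial P$ linked if they lie in a common plaquette. Let $\Gamma_1$ be the union of the linked components that contain a bond of the frame, and put $\Gamma_2=\partial P\setminus\Gamma_1$.

Every plaquette contains an even number of bonds of $\Gamma_2$, and the frame contains none. Plaquettes and the loops of the frame generate all cycles modulo two. So $\Gamma_2=\partial R$ for some set $R$, which we may take disjoint from the frame.

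A plaquette that meets $\Gamma_1$ has no bond of $\Gamma_2$, so it lies entirely inside or entirely outside $R$. Following each component from the frame shows that no endpoint of $\Gamma_1$ lies in $R$.

Put $B=P^c\triangle R$. Then $\partial B=\Gamma_1$, and $B$ coincides with $P^c$ on the frame and on the endpoints of $\Gamma_1$. Each vertical line on which the two sections differ contains a bond of $\partial B$, so $m=|\partial B|>\delta N$. The frame and $\Gamma_1$ lie in a connected set of at most $3N+2m$ sites. A tour of a spanning tree of this set shows that $B\in\mathcal B_m$.

We have $W'\subset P$ and $B'\cap P=\emptyset$. A site of $B'$ is adjacent to $P$, so it would belong to $P$ if its spin were $\mathbf1$. This proves (i). A site of $W'$ has a neighbour in $P$. The bond between them is not in $\partial P\supset\partial B$, so that neighbour is in $W$. Sites of $W\setminus W'$ have all their neighbours in $W$. This proves (ii). ∎

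## Results

Let $D\ge3$, $n\ge n_0$ and $M\ge M_0$, with the geometry fixed above. All constants depend only on $D$.

**Theorem 1 (zero temperature).** *With probability at least $1-e^{-cnL^{D-1}/M}$,*
$$
\Delta E\ \ge\ c\sqrt n\,\frac{L^{D-1}}{M}.
$$
*The same bound, with a smaller constant, holds for $Av\,\Delta E$.*

**Theorem 2 (positive temperature).** *On the cubic torus $L=2M$, for $0<T\le c/\sqrt n$,*
$$
\Delta F\ \ge\ c\,nT\,L^{D-2}.
$$

**Theorem 3 (one replica frozen).** *For $0<T\le c/\sqrt n$,*
$$
c\sqrt n\,L^{D-1}\le\Delta F_{\rm fr}\le C\sqrt n\,L^{D-1}.
$$

All three follow from one estimate.

**Proposition.** *Under (1), with probability at least $1-e^{-c\kappa N/M}$ over $(J,\sigma)$,*
$$
\pi_J\{\tau:\ \tau\text{ is not coherent with }\sigma\}\le e^{-c_2\beta\sqrt\kappa N}, \tag{8}
$$
*where $c_2>0$ depends only on $D$.*

*Proof.* We may take $\sigma=\mathbf1$ and $J\sim\nu$. Fix $B\in\mathcal B_m$ satisfying (ii) of Lemma 4, and put $W=B^c$.

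Let $e^{\beta\Psi}$ be the partition function of $B$, with the bonds $\bar b(B)$ and all outside spins equal to $\mathbf1$. Let $e^{\beta G}$ be the part of this sum in which $\tau_x\ne\mathbf1$ on $B'$. Conditioning on the spins of $W'$ shows that the configurations satisfying (i) have Gibbs weight at most $e^{\beta(G-\Psi)}$.

*Upper bound on $G$.* Let $\Theta$ be the Gaussian average of $\Psi$ over the couplings on $\partial B$. By gauge invariance, any other fixed outside spins give the same average. Sum over the spins of $B$ in $Z$, and apply Jensen's inequality to $\pi_W$. This gives
$$
\Theta\le Av(\Phi\,|\,J_B)-Av\,\Phi_W=\xi(B)+Av\,\Phi-Av\,\Phi_W.
$$

On $\partial B$, the quantity $G$ involves only couplings other than the $X_e$. It is increasing and $\sqrt m$-Lipschitz in these couplings, and its Gaussian average over them is at most $\Theta$. The density $f$ is decreasing in them. Fix all other couplings and apply Harris's inequality and Gaussian concentration:
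$$
\nu\big(G>\Theta+\varepsilon\sqrt\kappa\,m\big)\le e^{-\varepsilon^2\kappa m/2}. \tag{9}
$$

*Lower bound on $\Psi$.* Conditioning also on the spins of $B'$, and using the Markov property, gives
$$
e^{\beta(X(\bar b(B))-\Psi)}=\pi_J(\tau_B=\mathbf1\,|\,\tau_W=\mathbf1)\le\frac{p(\mathbf1_B|J_B)}{p(\mathbf1_{B'}|J_B)}.
$$
By (3), the numerator is $e^{\ell(B)-S(B)}$. There are at most $e^{\kappa m}$ configurations on $B'$, so
$$
\nu\big(p(\mathbf1_{B'}|J_B)<e^{-2\kappa m}\big)=\mathbb P\big(p(\sigma_{B'}|J_B)<e^{-2\kappa m}\big)\le e^{-\kappa m}. \tag{10}
$$
Outside this event,
$$
\Psi\ge X(\bar b(B))+TS(B)-T\ell(B)-2\kappa Tm.
$$

*Cancellation of the volume terms.* Subadditivity of entropy gives $S(\sigma|J)\le S(B)+S(W)$, and hence
$$
Av\,\Phi\le\mathbb E_\nu X(\bar b(B))+\mathbb E_\nu X(b(W))+TS(B)+TS(W).
$$
Outside the events in (9) and (10), we conclude that
$$
G-\Psi\le-g(W)+\zeta(B)+\varepsilon\sqrt\kappa\,m+2\kappa Tm.
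$$
By Lemma 1, $g(W)\ge4\varepsilon\sqrt\kappa\,m$. By (1), $2\kappa T\le\varepsilon\sqrt\kappa$. On the event of Lemma 3, therefore, $G-\Psi\le-\varepsilon\sqrt\kappa\,m$.

Since $|\mathcal B_m|\le e^{Cm}$, the union of the events in (9) and (10) over all $B$ and $m$ has probability at most $e^{-c\kappa N}$. If $\tau$ is not coherent with $\mathbf1$, Lemma 4 applies to $\tau$ or to $-\tau$. The incoherent configurations thus have total weight at most
$$
2\sum_{m\ge\delta N}e^{Cm-\varepsilon\beta\sqrt\kappa\,m}\le e^{-c_2\beta\sqrt\kappa N}.\qquad∎
$$

**Proof of Theorem 1.** The ground state is almost surely unique up to a global flip. Let $\mathcal R$ be the event that some configuration incoherent with it has excitation energy less than $c_2\sqrt\kappa N$. For almost every $J\in\mathcal R$, the conditional probability that (8) fails tends to one as $\beta\to\infty$. Fatou's lemma gives
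$$
\mathbb P(\mathcal R)\le e^{-c\kappa N/M}. \tag{11}
$$

This does not yet bound $\Delta E$, because neither member of the optimal pair need resemble the ground state. We therefore perturb the couplings along that pair, in the spirit of [16].

Let $(\sigma,\tau)$ attain $E_{+-}$. The function $-E_{+-}(J)$ is convex and piecewise linear. Its gradient $v(J)$ is the sum of the indicator vectors of the couplings used by $\sigma$ and by $\tau$. For a small constant $a>0$, put
$$
\eta=a\sqrt\kappa\,N/M,\qquad t=2\eta/V,\qquad J'=J+tv(J).
$$
The map $J\mapsto J'$ is injective, because the gradient of a convex function is monotone. It is piecewise a translation, so it preserves Lebesgue measure.

Let $\mathcal G$ be the event that $\Delta E\le\eta$ and $\max U\le2\sqrt{D\kappa}\,V$. On $\mathcal G$, the ratio of the Gaussian densities at $J$ and $J'$ is
$$
\exp\big(t\,v\cdot J+t^2|v|^2/2\big)\le e^{Ca\kappa N/M},
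$$
since $v\cdot J=U(\sigma)+U(\tau)$ and $|v|^2\le4DV$.

We claim that $\mathcal G$ is mapped into $\mathcal R$, up to a null set. Granting this, (2) and (11) give
$$
\mathbb P(\Delta E\le\eta)\le e^{-\kappa V}+e^{(Ca-c)\kappa N/M},
$$
which proves the theorem for small $a$.

To prove the claim, let $J\in\mathcal G$ and let $\omega$ be a ground state for $J'$. For $J$, both $\sigma$ and $\tau$ have excitation energy at most $\eta$. The perturbation raises $U$ by between $0$ and $2tDV=4D\eta$. So for $J'$ their excitation energies are at most $(1+4D)\eta<c_2\sqrt\kappa N$. If $J'\notin\mathcal R$, both are coherent with $\omega$.

On each bond, the perturbation adds at least as much to $U(\sigma)$ as to $U(\omega)$. It adds at least $t$ more if $\omega$ shares that bond with neither $\sigma$ nor $\tau$. Since $\omega$ is optimal for $J'$, there are at most $\eta/t=V/2$ such bonds.

Consider the $V$ bonds in the first horizontal direction. At some height, at least $N/2$ of them are shared by $\omega$ with $\sigma$ or with $\tau$. After exchanging the replicas or flipping $\omega$ if necessary, at least $N/8$ of them have $\sigma=\omega$ at both ends.

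Translate these bonds to heights $0$ and $M$. By coherence of $\sigma$, at least $(1/8-4\delta)N$ of them still have $\sigma=\omega$ at both ends at both heights. On these bonds the constraints force $\tau=\omega$ at height $0$ and $\tau=-\omega$ at height $M$. Therefore
$$
|P_0(\omega,\tau)\setminus P_M(\omega,\tau)|\ge(1/8-4\delta)N>\delta N.
$$
This contradicts the coherence of $\tau$. ∎

**Proof of Theorem 2.** A pair counted in $Z_{+-}$ has $|P_0|\ge0.8N$ and $|P_M|\le0.1N$, so it is not coherent. The Proposition gives $Av(Z_{+-}/Z^2)\le e^{-2r}$, where $r=c_3\kappa N/M$ and $c_3$ is a small constant. By Jensen's inequality,
$$
Av\log(Z_{+-}/Z^2)\le-2r. \tag{12}
$$
It remains to show that the $(++)$ constraint costs less.

Let $\mathcal W$ be the Gibbs weight of the configurations that share at least half of the bonds with $\sigma$. Work under $\nu$, and add $t=2r/(\beta DV)$ to every $X_e$. This divides $f$ by the Gibbs mean of $e^{-\beta td}$, where $d$ counts the bonds not shared with $\mathbf1$. That mean is at most $\mathcal W+e^{-r}$. The shifted density still integrates to one, so
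$$
1\ge\mathbb E_\nu\Big[\frac{e^{-tU(\mathbf1)-t^2DV/2}}{\mathcal W+e^{-r}}\Big].
$$
If $U(\mathbf1)\le2\sqrt{D\kappa}\,V$, the numerator is at least $e^{-r/2}$ under (1). With (2), this gives
$$
\mathbb P(\mathcal W\le e^{-r})\le2e^{-r/2}+e^{-\kappa V}. \tag{13}
$$

On the cubic torus, the Proposition applies with any of the $D$ directions as the height. Suppose that $\tau$ is coherent with $\sigma$ in every direction and shares at least half of the bonds. The shared bonds cover at least half of the sites. After flipping $\tau$ if necessary, $P(\sigma,\tau)$ therefore has density $\rho\ge1/4$.

Resampling one coordinate of a uniform site changes its membership in $P(\sigma,\tau)$ with probability at most $\delta$. Hence $2\rho(1-\rho)\le D\delta$, and so $1-\rho\le2D\delta$. Every section then has density at least $1-(2D+1)\delta$. Thus $q(z)\ge0.9$ for all $z$.

Combine this with (8) and (13). With probability at least $1-e^{-c\kappa N/M}$ over $(J,\sigma)$, the configurations $\tau$ satisfying the $(++)$ constraint have weight at least $e^{-r}/4$. By Markov's inequality, $Z_{++}/Z^2\ge e^{-r}/8$ outside a set of couplings of probability $2e^{-c\kappa N/M}$.

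On that set we use the pairs with $\tau=\sigma$, which give $Z_{++}/Z^2\ge\sum_\sigma\pi_J(\sigma)^2\ge e^{-\kappa V}$. Since $N/M\ge L$,
$$
Av\log(Z_{++}/Z^2)\ge-r-\log8-2\kappa Ve^{-c\kappa N/M}\ge-r-3.
$$
Together with (12), this gives $\beta\Delta F\ge r-3\ge c\,nL^{D-2}$. ∎

**Proof of Theorem 3.** Let $(\alpha,\alpha')$ be the spins of $\sigma$ on the two planes. Every configuration with spins $(\alpha,-\alpha')$ there is incoherent with $\sigma$. By the Proposition,
$$
-\mathbb E\log\frac{Z(\alpha,-\alpha')}{Z}\ge\frac12c_2\beta\sqrt\kappa N.
$$
On the other hand, $-\mathbb E\log(Z(\alpha,\alpha')/Z)$ is the entropy of $2N$ sites, so it is at most $2\kappa N$. Subtracting and using (1) gives the lower bound.

For the upper bound, reversing $\alpha'$ affects only the $2N$ bonds leaving $\Pi_M$. On each of them it changes the energy by at most $2\max_{a,a'}|J_e(a,a')|$, whose mean is at most $C\sqrt\kappa$. ∎

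In summary, for large fixed $n$ the overlap interface cost diverges in every dimension $D\ge3$, at zero and at low positive temperature. In three dimensions it grows at least linearly in $L$. If the exponent $\omega$ of the scaling form exists, then $\omega\le1$, so $\omega=3/2$ is excluded for this family. If one replica is frozen, the cost has exactly the order of the area.

The results do not settle the model simulated in [4], which has $n=1$ and couplings $\pm1$. They do not conflict with its data or with the calculation of [3]. Our boundary conditions are periodic in the longitudinal direction, whereas those of [4] are free, and translation invariance is essential in Lemma 1. At positive temperature with both replicas in equilibrium, we treat overlap windows and not the exact values $\pm1$. Finally, the heuristic argument suggests that $L^{D-1}/M$ is the true order of $\Delta E$ for large $n$, but we have proved only the lower bound.

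## References

[1] A. J. Bray and M. A. Moore, J. Phys. C **17**, L463 (1984).

[2] S. Boettcher, Phys. Rev. Lett. **95**, 197205 (2005).

[3] S. Franz, G. Parisi and M. A. Virasoro, J. Phys. I France **4**, 1657 (1994). See also V. Astuti, S. Franz and G. Parisi, arXiv:1810.13013.

[4] P. Contucci, C. Giardinà, C. Giberti, G. Parisi and C. Vernia, *Interface energy in the Edwards-Anderson model*, arXiv:1007.3679.

[5] A. Maiorano and G. Parisi, *Support for the value 5/2 for the spin glass lower critical dimension at zero magnetic field*, arXiv:1711.05590.

[6] M. Bernaschi, L. A. Fernández, I. González-Adalid Pemartín, V. Martín-Mayor, G. Parisi and F. Ricci-Tersenghi, arXiv:2601.07926.

[7] L.-P. Arguin, C. M. Newman, D. L. Stein and J. Wehr, *Fluctuation bounds for interface free energies in spin glasses*, arXiv:1403.1208.

[8] Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice*, arXiv:2609.38220.

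[9] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098, and references therein.

[10] J. Boursier and J.-C. Mourrat, arXiv:2610.18350; H.-B. Chen, F.-H. Ho and V. Issa, arXiv:2610.18744.

[11] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015); W.-K. Chen, arXiv:2311.08351.

[12] J. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984); J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[13] M. Campellone, S. Franz and G. Parisi, arXiv:cond-mat/9803136; S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:0711.4780.

[14] T. R. Kirkpatrick, D. Thirumalai and P. G. Wolynes, Phys. Rev. A **40**, 1045 (1989); J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004).

[15] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973); S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013); M. Boué and P. Dupuis, Ann. Probab. **26**, 1641 (1998); C. Borell, Potential Anal. **12**, 49 (2000).

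[16] M. Palassini and A. P. Young, Phys. Rev. Lett. **85**, 3017 (2000).
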